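\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\M}{{\sf M}}
\newcommand{\W}{\mathbb W}
\newcommand{\Hs}{{\cal H}}
\begin{document}
\title{\Large\bf When does conformal supersymmetry survive the quantization of $p$-branes with exotic supersymmetry?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum status of the $OSp(1|2\M)$ symmetry of tensionless super $p$-branes, including $OSp(1|8)$ and $OSp(1|64)$, is studied without choosing an ordering, a regularization or a vacuum. The symmetry is proved to be broken in every positive-norm realization of the canonical supertwistor fields. If only the gauge invariant fluxes of momentum and supercharge are quantized, unitarity and unbroken symmetry exclude anomalous terms and force the brane to split into finitely many partons. Such a quantization is constructed for every $p$ and $\M$, together with its vacuum, nilpotent BRST operator and physical Hilbert space.
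\end{abstract}

\section{Introduction}

Superspaces extended by tensor central charge (TCC) coordinates link the BPS states of M-theory with higher spin fields. Their conformal supergroup $OSp(1|2\M)$ unites, for $\M=4$, the four-dimensional massless fields of all spins in one multiplet \cite{Fronsdal}, \cite{Vasiliev}. This multiplet, the singleton, is the spectrum of a superparticle preserving $\frac34$ of supersymmetry \cite{BLS}. Tensionless strings and $p$-branes with the same symmetry, preserving the fraction $\frac{\M-1}{\M}$, were introduced in \cite{ZU} and further studied in \cite{Bandos}.

Uvarov and Zheltukhin \cite{UZ1} asked whether $OSp(1|8)$ remains a symmetry of the quantized brane. They found terms proportional to $\delta^p(0)$, which are visible in one operator ordering and can be absorbed in another, and concluded that the answer depends on the ordering and the vacuum. In \cite{UZ2} they obtained a closed superalgebra and a nilpotent BRST charge at the level of formal operator expressions. The existence of a vacuum and of a Hilbert space for these operators was left open, and we know of no later solution.

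Related results for ordinary null strings also refer to particular vacua \cite{ILST}, \cite{Bagchi}. Recently Chen and Hu \cite{CH1} found that the conformal charges close in the induced vacuum with a symmetric zeta prescription and are anomalous in the flipped vacuum. For null branes with $p>1$ they found that the world-volume anomaly vanishes after zeta regularization, leaving aside the question of negative norms \cite{CH2}. In another direction, Engquist and Sundell \cite{ES} conjectured, using semiclassical arguments and a discretized action, that tensionless branes in anti-de Sitter space consist of singleton partons.

Here we replace the calculation of ordered commutators by inequalities that follow from positivity of the norm. First we prove that no ordering or vacuum lets $OSp(1|2\M)$ act on the canonical supertwistor fields in a positive-norm space. Then we pass to gauge invariant fluxes, so that only the physical states need have positive norm. We show that unbroken symmetry fixes their entire quantum superalgebra and concentrates them at finitely many points, with a sharp bound on the number of points. For the model \cite{ZU} the parton structure is therefore a consequence of unitarity and symmetry. Finally we construct a quantum theory of this type, which supplies a vacuum and a physical space of the kind sought in \cite{UZ1}, \cite{UZ2}.

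The closest mathematical results describe unitary representations of current algebras in terms of point evaluations, for highest weight modules \cite{JK} and for bounded representations with compact fibres \cite{JN}. We assume neither a highest weight nor boundedness, and the current algebra itself is derived.

\section{Tensionless super $p$-branes in supertwistor variables: constraints and gauge invariant fluxes}

The model \cite{ZU} is defined by the action
\begin{equation}\label{action}
\begin{gathered}
S_p=\frac12\int d\tau d^p\sigma\,\rho^\mu U^aW_{\mu ab}U^b,\\
W_{\mu ab}=\partial_\mu Y_{ab}-2i(\partial_\mu\theta_a\theta_b+\partial_\mu\theta_b\theta_a),
\end{gathered}
\end{equation}
where $a,b=1,\dots,\M$. The symmetric matrix $Y_{ab}$ contains the space-time and TCC coordinates, $\theta_a$ and $U^a$ are real odd and even spinors, and $\rho^\mu$ is a vector density. The brane is a closed connected manifold $\Sigma$ with coordinates $\sigma^I$, $I=1,\dots,p$. We consider the positive energy sector $\rho^\tau>0$.

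Let us recall the supertwistor form of the action \cite{ZU}, \cite{Bandos}. The variables
\begin{equation}
\eta=2U^a\theta_a,\qquad V_a=-Y_{ab}U^b+i\theta_a\eta
\end{equation}
are $\kappa$-invariant and satisfy
\begin{equation}
U^aW_{\mu ab}U^b=V_a\partial_\mu U^a-U^a\partial_\mu V_a+i\eta\partial_\mu\eta .
\end{equation}
After absorbing $(\rho^\tau)^{1/2}$ in $U$, $V$ and $\eta$, which makes them Weyl invariant half-densities, one obtains
\begin{equation}
\begin{gathered}
S_p=\int d\tau d^p\sigma\Big(V_a\dot U^a+\frac i2\eta\dot\eta+\frac{\rho^I}{\rho^\tau}L_I\Big),\\
L_I=\frac12\big(V_a\partial_IU^a-U^a\partial_IV_a+i\eta\partial_I\eta\big)\approx0 .
\end{gathered}
\end{equation}
Only the reparametrization constraints $L_I$ remain. We write classical brackets as the corresponding (anti)commutators with $\hbar=1$. For $Z_A=(U^a,V_a)$ they are
\begin{equation}\label{ccr}
[Z_A(\sigma),Z_B(\sigma')]=i\Omega_{AB}\delta^p(\sigma-\sigma'),\qquad
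\{\eta(\sigma),\eta(\sigma')\}=\delta^p(\sigma-\sigma'),
\end{equation}
where $\Omega$ is the symplectic matrix corresponding to $[U^a,V_b]=i\delta^a_b$.

The $OSp(1|2\M)$ generator densities are $q_A=Z_A\eta$ and $j_{AB}=Z_AZ_B$. They include the supersymmetry $Q^a=U^a\eta$, the conformal supersymmetry $S_a=V_a\eta$ and the generalized momentum $P^{ab}=U^aU^b$. We contract indices with real vectors $u,v,w$, so that $q_u=u^Aq_A$ and $\Omega_{uv}=u^A\Omega_{AB}v^B$. The densities integrated with functions $f,g$ on $\Sigma$ obey
\begin{equation}\label{alg}
\begin{gathered}
\{q_u(f),q_v(g)\}=j_{uv}(fg),\\
[j_{uv}(f),q_w(g)]=i\Omega_{vw}q_u(fg)+i\Omega_{uw}q_v(fg).
\end{gathered}
\end{equation}
The brackets of two $j$'s follow from these. For $L(\xi)=\int d^p\sigma\,\xi^IL_I$ one has
\begin{equation}\label{diff}
[L(\xi),L(\zeta)]=iL([\xi,\zeta]),\qquad [L(\xi),q_u(f)]=iq_u(\xi^I\partial_If).
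\end{equation}

To obtain gauge invariant quantities we label the points of the brane by a physical direction. Choose any real spinor basis and an integer $m$ with $2\le m\le\M-2$, and put
\begin{equation}
x(\sigma)=[U^{m+1}(\sigma):\ldots:U^{\M}(\sigma)]\in X=\mathbb{RP}^{\M-m-1}.
\end{equation}
For a generic configuration $x$ is defined almost everywhere. In $D=4$ one has $m=2$ and $x=U^3/U^4$. Restricting $u,v$ to the space $\W=\mathbb R^{2m}$ of the first $m$ canonical pairs, we define the fluxes
\begin{equation}\label{flux}
q_u(f)=\int d^p\sigma\,f(x(\sigma))Z_u\eta,\qquad
j_{uv}(f)=\int d^p\sigma\,f(x(\sigma))Z_uZ_v,
\end{equation}
where $f$ is now a function on $X$. The integrands are densities, so the fluxes are gauge invariant and conserved. They do not contain $V_{m+1},\dots,V_\M$. Hence $f(x(\sigma))$ is inert in their brackets, and they again obey (\ref{alg}). For $f=1$ they are the global charges of $OSp(1|2m)\subset OSp(1|2\M)$.

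The fluxes are analogues of the energy flow operators of field theory \cite{HM}. In particular, $P^{ab}(f)$ describes the distribution of momentum over the directions $x$. For a particle it is concentrated at one point, while for a generic classical brane it is spread continuously.

Before quantizing the fluxes we examine the direct quantization of (\ref{ccr}).

\section{Canonical quantization: symmetry breaking for any ordering and any vacuum}

Let $U_k,V_k,\eta_k$ be the components of $U^1,V_1,\eta$ along real orthonormal functions on $\Sigma$, so that $[U_k,V_l]=i\delta_{kl}$ and $\{\eta_k,\eta_l\}=\delta_{kl}$. Suppose that these modes and the global charges $Q=Q^1$, $S=S_1$ are Hermitian operators on a common invariant space with a positive definite scalar product. We do not assume any expression for $Q$ and $S$ in terms of the fields. We require only that they generate the correct transformations
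\begin{equation}\label{transf}
\begin{array}{lll}
[Q,U_k]=0,&[Q,V_k]=i\eta_k,&\{Q,\eta_k\}=U_k,\\[0.1cm]
{}[S,U_k]=-i\eta_k,&[S,V_k]=0,&\{S,\eta_k\}=V_k .
\end{array}
\end{equation}

The finite sum $Q_{(n)}=\sum_{k\le n}U_k\eta_k$ has the same brackets with the first $n$ modes as $Q$. Therefore $Q-Q_{(n)}$ anticommutes with $Q_{(n)}$, and
\begin{equation}
Q^2=(Q-Q_{(n)})^2+Q_{(n)}^2=(Q-Q_{(n)})^2+\frac12\sum_{k\le n}U_k^2 .
\end{equation}
It follows that $\|Q\psi\|^2\ge\frac12\sum_{k\le n}\|U_k\psi\|^2$ for every state $\psi$. The same argument with $S_{(n)}=\sum_{k\le n}V_k\eta_k$ gives $\|S\psi\|^2\ge\frac12\sum_{k\le n}\|V_k\psi\|^2$. The Cauchy--Schwarz inequality and the uncertainty relation then yield
\begin{equation}\label{nogo}
\|Q\psi\|\,\|S\psi\|\ \ge\ \frac12\sum_{k\le n}\|U_k\psi\|\,\|V_k\psi\|\ \ge\ \frac n4\,\|\psi\|^2 .
\end{equation}
For $p\ge1$ the number $n$ is arbitrary, so $\psi=0$.

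Thus, {\it for any $p\ge1$ and any $\M$, there is no nonzero positive-norm space on which the canonical fields and both charges $Q$ and $S$ act according to (\ref{transf}).}

The number of modes $n$ is the cutoff form of $\int d^p\sigma\,\delta^p(0)$. In (\ref{nogo}) it bounds a product of norms from below, so it cannot be removed by reordering or assigned the value zero by a regularization. The result is akin to the known obstructions to squeezing infinitely many modes \cite{Shale} and to representing white noise together with its square \cite{Sniady}, which concern Fock vacua.

Two possibilities remain. The fields may act in a space of indefinite metric, or only composite operators may exist. To cover both, we now work directly with the physical states.

\section{Quantum superalgebra of the fluxes: absence of anomalous terms}

Let $\Hs$ be the Hilbert space of physical states, obtained by BRST reduction, gauge fixing or any other method. In this Section and the next one $X$ may be any compact manifold, and $m\ge2$. Denote by $\W_0\subset\W$ the $m$-dimensional subspace that selects the components $U^a$, and by $q_u=q_u(1)$, $j_{uv}=j_{uv}(1)$ the global charges. We make three assumptions.

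\begin{itemize}
\item[(i)] {\it Unitarity.} The operators $q_u(f)$ and $j_{uv}(f)=j_{vu}(f)$ are linear in $u,v\in\W$ and in real $f\in C^\infty(X)$. They are Hermitian on a common invariant dense domain $\cal D$, on which the conformal energy $H=\sum_{A=1}^{2m}q_A^2$ is essentially self-adjoint.
\item[(ii)] {\it Supertranslation algebra.} The relations (\ref{alg}) hold for $u,v,w\in\W_0$.
\item[(iii)] {\it Unbroken symmetry.} The relations (\ref{alg}) hold for all $u,v,w$ when $f=1$ or $g=1$.
\end{itemize}

Condition (ii) concerns only the fluxes of supercharge and momentum, which contain no $V_a$ and have no ordering ambiguity. Condition (iii) says that the global charges transform the fluxes as in the classical theory. In all other brackets we allow arbitrary operator-valued anomalies. We shall show that they vanish.

By (iii), $q_u(f)$ and $j_{uv}(f)=\{q_u,q_v(f)\}$ are tensors under the global $sp(2m)$. Hence the kernel of the linear map
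\[
u\otimes v\ \mapsto\ \{q_u(f),q_v(g)\}-j_{uv}(fg)
\]
is an invariant subspace of $\W\otimes\W$. The irreducible components of $\W\otimes\W$ are the symmetric tensors, the antisymmetric $\Omega$-traceless tensors and a singlet. By (ii), the kernel contains $u\otimes u$ and $u\otimes v-v\otimes u$ for independent $u,v\in\W_0$. So it contains the first two components, and
\begin{equation}\label{c}
\{q_u(f),q_v(g)\}=j_{uv}(fg)+\Omega_{uv}\,c(f,g).
\end{equation}
The operator $c(f,g)$ is antisymmetric in $f,g$, and $c(f,1)=0$ by (iii).

Next consider the possible anomaly in the second relation (\ref{alg}),
\begin{equation}
\Delta_{uv,w}(f,g)=[j_{uv}(f),q_w(g)]-i\Omega_{vw}q_u(fg)-i\Omega_{uw}q_v(fg).
\end{equation}
It is symmetric in $u,v$ and vanishes for $g=1$. In the Jacobi identity for $q_u(f)$, $q_v(g)$ and $q_w$ the non-anomalous terms cancel, leaving
\begin{equation}\label{jac}
\Delta_{wu,v}(f,g)+\Delta_{wv,u}(g,f)=\Omega_{uv}\gamma_w,\qquad \gamma_w=[q_w,c(f,g)].
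\end{equation}
Split $\Delta=\Delta^++\Delta^-$ into parts symmetric and antisymmetric in $f,g$. By (\ref{jac}), $\Delta^+$ is antisymmetric in its last two indices. Being symmetric in the first two, it is zero. The remaining equation is
\[
\Delta^-_{wu,v}-\Delta^-_{wv,u}=\Omega_{uv}\gamma_w,
\]
and its cyclic sum gives $\Omega_{uv}\gamma_w+\Omega_{vw}\gamma_u+\Omega_{wu}\gamma_v=0$. Since $m\ge2$, for each $w$ there are $u,v$ with $\Omega_{uv}=1$ and $\Omega_{uw}=\Omega_{vw}=0$. Therefore $\gamma_w=0$ and $\Delta$ is totally symmetric. Symmetric tensors of rank three form an irreducible $sp(2m)$ module, and $\Delta_{uu,u}=0$ for $u\in\W_0$ by (ii). Consequently $\Delta=0$.

Only the Schwinger term $c(f,g)$ is left. Fix $u,v$ with $\Omega_{uv}=1$. Equation (\ref{c}) implies $\{q_v(g),q_v(h)\}=\{q_v(gh),q_v\}$. Commuting both sides with $j_{uu}(f)$ and using $\Delta=0$ we get
\[
\{q_u(fg),q_v(h)\}+\{q_u(fh),q_v(g)\}=\{q_u(fgh),q_v\}+\{q_u(f),q_v(gh)\},
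\]
which is the Leibniz rule
\begin{equation}\label{leib}
c(f,gh)=c(fg,h)+c(fh,g).
\end{equation}

Now we use positivity. Let $\|f\|=\max|f|$. For $C>\|f\|$ the function $h=(C^2-f^2)^{1/2}$ is smooth, and (\ref{c}) gives $q_w(f)^2+q_w(h)^2=C^2q_w^2$. Hence
\begin{equation}\label{bound}
\|q_w(f)\psi\|\le\|f\|\,\|q_w\psi\|
\end{equation}
for every $w$. As $c(f,g)=\{q_u(f),q_v(g)\}-\{q_u,q_v(fg)\}$, the form $c_\psi(f,g)=\langle\psi,c(f,g)\psi\rangle$ satisfies
\begin{equation}\label{cb}
|c_\psi(f,g)|\le4\|f\|\,\|g\|\,\|q_u\psi\|\,\|q_v\psi\| .
\end{equation}
Extend it bilinearly to complex functions, which changes only the constant in (\ref{cb}). From (\ref{leib}) one has $c_\psi(f,g^n)=nc_\psi(fg^{n-1},g)$, and (\ref{cb}) allows us to sum the exponential series. Replacing $f$ by $fe^{-itg}$ in the result, we find for real $g$ and $t$
\begin{equation}
c_\psi(fe^{-itg},e^{itg})=it\,c_\psi(f,g).
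\end{equation}
The left-hand side is bounded as $t\to\infty$. So $c_\psi(f,g)=0$ for all $\psi\in\cal D$, and $c=0$.

We conclude that {\it conditions (i)--(iii) imply the full superalgebra (\ref{alg}), with neither central nor operator-valued anomalies.} The next step is to find its unitary realizations.

\section{Unitary realizations of the flux superalgebra: splitting of the brane into partons}

The idea is to restrict the charges to a region of $X$ and to show that a region carries either no conformal energy or at least a fixed amount. Introduce, for $a,b=1,\dots,m$,
\begin{equation}
\begin{gathered}
\alpha_a(f)=Q^a(f)+iS_a(f),\qquad E_{ab}(f)=\tfrac12\{\alpha_a^\dagger(1),\alpha_b(f)\},\\
H(f)=\sum_aE_{aa}(f)=\tfrac12\sum_Aj_{AA}(f).
\end{gathered}
\end{equation}
Then $H(1)=H$, and (\ref{alg}) gives
\begin{equation}\label{ladder}
\begin{gathered}
{}[H(f),\alpha_a(g)]=-\alpha_a(fg),\qquad [H(f),H(g)]=0,\\
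\sum_A\|q_A(f)\psi\|^2=\langle\psi,H(f^2)\psi\rangle .
\end{gathered}
\end{equation}

First we pass to states of bounded energy. Let $H$ denote its self-adjoint closure, and let $\Hs_\Lambda$ be the spectral subspace $H\le\Lambda$. By (\ref{bound}) the $q_A(f)$ extend to the domain of $H^{1/2}$. The relation $[H,\alpha_a(f)]=-\alpha_a(f)$ then holds for matrix elements between vectors in the domain of $H$. Integrating it gives $e^{itH}\alpha_a(f)e^{-itH}=e^{-it}\alpha_a(f)$, so $\alpha_a(f)$ and $\alpha_a^\dagger(f)$ shift the spectrum of $H$ by $-1$ and $+1$.

Hence $q_A(f)$ maps $\Hs_\Lambda$ boundedly to $\Hs_{\Lambda+1}$, and maps the domain of $H$ continuously to that of $H^{1/2}$. Matrix elements of products of at most three $q$'s are therefore continuous in the graph norm of $H$. With $j_{uv}(f)=\{q_u,q_v(f)\}$, the relations (\ref{alg}) pass from $\cal D$ to the invariant domain $\bigcup_\Lambda\Hs_\Lambda$, which we use from now on.

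Secondly, we admit discontinuous $f$. The functional $\langle\psi,H(f)\psi\rangle$ is positive and so is given by a finite measure on $X$. By the last relation (\ref{ladder}), the map $f\mapsto q_A(f)\psi$ is continuous in the $L^2$ norm of this measure, and it extends to bounded Borel functions. If $f_n\to f$ pointwise and boundedly, then $q_A(f_n)\to q_A(f)$ strongly on each $\Hs_\Lambda$, with uniformly bounded norms. Products converge as well, and the monotone class theorem extends (\ref{alg}) to all bounded Borel functions.

For a Borel set $B\subset X$ with characteristic function $\chi_B$ we write $q_A(B)=q_A(\chi_B)$, and similarly for the other operators. Since $\chi_B^2=\chi_B$, they generate a copy of $osp(1|2m)$. The odd generators belonging to disjoint sets anticommute.

Let us fix $B$ and omit it from the notation for a moment. Then
\begin{equation}
\{\alpha_a^\dagger,\alpha_b\}=2E_{ab},\quad [E_{ab},\alpha_c^\dagger]=\delta_{bc}\alpha_a^\dagger,\quad [E_{ab},\alpha_c]=-\delta_{ac}\alpha_b .
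\end{equation}
Let $\psi$ be annihilated by all $\alpha_a$. The same is then true of $E_{ab}\psi$. For $\phi=[\alpha_1^\dagger,\alpha_2^\dagger]\psi$ one finds
\begin{align*}
\alpha_1\phi&=\alpha_2^\dagger(4E_{11}-2)\psi-4\alpha_1^\dagger E_{21}\psi,\\
\alpha_2\alpha_1\phi&=(8E_{11}E_{22}-4E_{22}-8E_{12}E_{21})\psi .
\end{align*}
The vector $-\alpha_1\alpha_2\phi$ is given by the last expression with $1\leftrightarrow2$. Adding the two we obtain
\begin{equation}
0\le\|\phi\|^2=16\langle E_{11}E_{22}\rangle-4\langle E_{11}+E_{22}\rangle-8\|E_{12}\psi\|^2-8\|E_{21}\psi\|^2,
\end{equation}
where $\langle O\rangle=\langle\psi,O\psi\rangle$. The same holds for every pair of indices. Summing over the pairs and using $\|H(B)\psi\|^2\le m\sum_a\|E_{aa}\psi\|^2$ gives
\[
(m-1)\langle H(B)\rangle\le2\sum_{a\ne b}\langle E_{aa}E_{bb}\rangle\le\frac{2(m-1)}{m}\|H(B)\psi\|^2,
\]
that is
\begin{equation}\label{pre}
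\langle H(B)^2\rangle\ge\frac m2\langle H(B)\rangle .
\end{equation}

The operator $H(B)$ is bounded and nonnegative on $\Hs_\Lambda$. Let $\cal G\subset\Hs_\Lambda$ be its spectral subspace for the open interval $(0,m/2)$. Each $\alpha_a(B)$ lowers $H(B)$ by one. Its range is orthogonal to $\ker H(B)$, because $\alpha_a^\dagger(B)$ annihilates this kernel by (\ref{ladder}). So the $\alpha_a(B)$ preserve $\cal G$, and any product of $m$ of them annihilates it. If $\cal G$ were nonzero, it would contain a nonzero vector annihilated by all $\alpha_a(B)$, in contradiction with (\ref{pre}). Therefore
\begin{equation}\label{gap}
{\rm spec}\,H(B)\subset\{0\}\cup[m/2,\infty)
\end{equation}
for every $B$, however small\footnote{For irreducible lowest weight modules this gap is a known unitarity bound \cite{GM}, \cite{DZ}. We have derived it without assuming irreducibility or a discrete spectrum. Its probabilistic counterpart is that the Wishart distribution is not infinitely divisible \cite{Levy}. For $m=1$ there is no gap, and the $sl(2,\mathbb R)$ current algebra does have continuous unitary realizations \cite{AFS}.}.

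Now we diagonalize the commuting operators $H(f)$, $f\in C(X)$, on $\Hs_\Lambda$. They are linear and positive in $f$, so a point of their joint spectrum is a positive measure $\nu$ on $X$ of mass at most $\Lambda$. By bounded convergence, $H(B)$ is represented by the function $\nu(B)$. Apply (\ref{gap}) to a countable base of open sets. Outside a set of spectral measure zero, every base set then has $\nu(B)=0$ or $\nu(B)\ge m/2$. Shrinking the neighborhoods of a point in the support of $\nu$, we see that this point has mass at least $m/2$. Hence
\begin{equation}\label{atoms}
\nu=\sum_{r=1}^Nh_r\,\delta_{x_r},\qquad h_r\ge\frac m2,\qquad N\le\frac{2\Lambda}{m}.
\end{equation}

It remains to show that all the fluxes are carried by the same points. Let $\Pi(B)$ project onto the orthogonal complement of $\ker H(B)$, that is, onto the states with some $x_r\in B$. The operator $q_A(f\chi_{X\setminus B})$ commutes with $H(B)$. The operator $q_A(f\chi_B)$ is Hermitian and annihilates $\ker H(B)$. So $\Pi(B)$ commutes with every $q_A(f)$, and $q_A(B)=\Pi(B)q_A(B)$.

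Take a sequence of successively finer finite Borel partitions of $X$ with diameters tending to zero. Label each measure (\ref{atoms}) by the first partition that separates its points and by the occupied cells $B_1,\dots,B_N$. These labels are functions of the projectors $\Pi(B)$, so they split $\Hs$ into countably many invariant subspaces. On such a subspace let $\hat x_r$ be the point in $B_r$, and put $q_A^{(r)}=q_A(B_r)$. The charges of the empty cells vanish. For $C\subset B_r$ the projectors $\Pi(C)=\chi_C(\hat x_r)$ and $\Pi(B_r\setminus C)$ are complementary, whence $q_A(C)=\chi_C(\hat x_r)q_A^{(r)}$. Approximating $f$ uniformly by step functions we arrive at
\begin{equation}\label{main}
q_A(f)=\sum_{r=1}^Nf(\hat x_r)\,q_A^{(r)},\qquad j_{AB}(f)=\sum_{r=1}^Nf(\hat x_r)\,j_{AB}^{(r)},\qquad H\ge\frac m2N .
\end{equation}

Thus, {\it under conditions (i)--(iii) the physical space is a direct sum of sectors with $N=0,1,2,\dots$ partons, in which the fluxes have the form (\ref{main}). The $q_A^{(r)}$ generate $N$ mutually anticommuting unitary realizations of $osp(1|2m)$, and the directions $\hat x_r$ commute with them and with each other.} A measurement of the flux $H(f)$ finds finitely many points with probability one, in contrast with the continuous distribution of a classical brane.

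The odd charges in (iii) are essential for this result. Take a single set of oscillators $Z_A$, a probability measure $\lambda$ on $X$ without atoms, and a fermion with $\{\eta(f),\eta(g)\}=\int fg\,d\lambda$. The operators $q_u(f)=Z_u\eta(f)$ and $j_{uv}(f)=\frac12\{Z_u,Z_v\}\int f\,d\lambda$ satisfy (i) and (ii), are $sp(2m)$ covariant, and describe a continuous flux. But $\{q_u,q_v(f)\}$ acquires the anomalous term $\frac i2\Omega_{uv}[\eta(1),\eta(f)]$.

We now show that the parton alternative is realized, with the full $OSp(1|2\M)$ symmetry and with the world-volume constraints.

\section{Vacuum state, BRST operator and physical space with unbroken $OSp(1|2\M)$}

The preceding analysis also applies to the generator densities before the constraints $L_I$ are imposed, with $X=\Sigma$ and $m=\M\ge2$. If they satisfy (i)--(iii), they are concentrated at finitely many points $\sigma_r$. The representation at each point is fixed by the classical property that $P^{ab}=U^aU^b$ has rank one. Indeed, the algebra at one point gives
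\begin{equation}
(i[Q^1,Q^2])^2=P^{11}P^{22}-(P^{12})^2 .
\end{equation}
If the right-hand side vanishes, then $[Q^1,Q^2]=0$, and $sp(2\M)$ covariance implies $[q_u,q_v]=i\Omega_{uv}T$ for some operator $T$. The Jacobi identity, with $u,v,w$ chosen as after (\ref{jac}), shows that $T$ commutes with all $q_w$. Then $[j_{uu},q_v]=4i\Omega_{uv}Tq_u$, and comparison with (\ref{alg}) gives $(2T-1)q_u=0$. Since $\sum_Aq_A^2\ge\M/2$ at an occupied point, $T=\frac12$. So the $\sqrt2q_A$ obey the Heisenberg relations, and each parton is a singleton.

This suggests the following construction, which combines Green's ansatz \cite{Green} with the $N$-point representations of current algebras \cite{Goldin}. Let ${\cal S}=L^2(\mathbb R^\M)$ be the singleton space, with $U^a$ acting by multiplication and $V_a=-i\partial/\partial U^a$. It is graded by the parity $\Gamma:U\to-U$. On ${\cal S}^{\otimes N}$ define
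\begin{equation}
q_A^{(r)}=\frac1{\sqrt2}\,\Gamma^{(1)}\cdots\Gamma^{(r-1)}Z_A^{(r)},\qquad
j_{AB}^{(r)}=\frac12\{Z_A^{(r)},Z_B^{(r)}\}.
\end{equation}
These are $N$ mutually anticommuting realizations of $osp(1|2\M)$. They are permuted by the graded action of the symmetric group $S_N$, in which the exchange of two odd vectors gives a minus sign.

Let ${\cal K}_N$ be the space of smooth $S_N$-equivariant functions $\Phi(\sigma_1,\dots,\sigma_N)$ of distinct points of $\Sigma$, with values in the Schwartz subspace of ${\cal S}^{\otimes N}$. On it we put
\begin{equation}\label{real}
\begin{gathered}
q_A(\sigma)=\sum_r\delta^p(\sigma-\sigma_r)q_A^{(r)},\qquad
j_{AB}(\sigma)=\sum_r\delta^p(\sigma-\sigma_r)j_{AB}^{(r)},\\
L(\xi)=i\sum_r\xi^I(\sigma_r)\frac{\partial}{\partial\sigma_r^I}.
\end{gathered}
\end{equation}
All sums are finite, and terms with different $r$ (anti)commute. So (\ref{alg}) and (\ref{diff}) hold exactly, for every $p$ and $\M$. In terms of $b_a=(U^a+iV_a)/\sqrt2$ the conformal energy density is
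\begin{equation}\label{dens}
\frac12\sum_{A=1}^{2\M}j_{AA}(\sigma)=\sum_r\delta^p(\sigma-\sigma_r)\Big(b_a^{(r)\dagger}b_a^{(r)}+\frac\M2\Big).
\end{equation}
The singular ordering constant $\delta^p(0)$ is replaced here by the parton density $\sum_r\delta^p(\sigma-\sigma_r)$.

A state containing $s$ reparametrization ghosts is an antisymmetric $s$-linear function $\omega$ of vector fields with values in ${\cal K}_N$. With the ghost momenta acting as derivatives, the BRST operator is
\begin{equation}
\begin{split}
(Q_{\rm BRST}\,\omega)(\xi_0,\dots,\xi_s)={}&-i\sum_k(-1)^kL(\xi_k)\,\omega(\dots,\widehat{\xi_k},\dots)\\
&+\sum_{k<l}(-1)^{k+l}\omega([\xi_k,\xi_l],\dots,\widehat{\xi_k},\dots,\widehat{\xi_l},\dots),
\end{split}
\end{equation}
where the hatted arguments are omitted. This is the Chevalley--Eilenberg differential of the representation $\xi\mapsto-iL(\xi)$, so $Q_{\rm BRST}^2=0$. The global charges $\sum_rq_A^{(r)}$ and $\sum_rj_{AB}^{(r)}$ commute with $L(\xi)$ and hence act on its cohomology.

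The physical states form the cohomology at ghost number zero, where $L(\xi)\Phi=0$ for all $\xi$. A vector field can take arbitrary values at $N$ distinct points, so this condition means that $\Phi$ is locally constant. For $p\ge2$ the space of distinct points is connected, and $\Phi$ is a single $S_N$-invariant vector. For $p=1$ its components are the cyclic orders of the points, which $S_N$ permutes transitively with stabilizer $\mathbb Z_N$. In both cases $\|\Phi(\sigma_1,\dots,\sigma_N)\|$ is independent of the points and defines a positive, reparametrization invariant norm. After completion we obtain
\begin{equation}\label{phys}
\Hs_{\rm phys}=\mathbb C\oplus\bigoplus_{N\ge1}\big({\cal S}^{\otimes N}\big)^{G_N},\qquad
G_N=\begin{cases}\mathbb Z_N,&p=1,\\ S_N,&p\ge2.\end{cases}
\end{equation}

The state with $N=0$ is the vacuum. By (\ref{dens}) it is the only $OSp(1|2\M)$ invariant state. The $N$-parton sector has the unique ground state $\exp(-\frac12\sum_r|U^{(r)}|^2)$, with conformal energy $N\M/2$. For $D=4$ and $p\ge2$, (\ref{phys}) is the Fock space of massless particles of all helicities. For strings it consists of cyclic words of singletons, like the single-trace spectrum of a free gauge theory \cite{Sundborg}.

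The gauge invariant fluxes (\ref{flux}) act on (\ref{phys}) by the formula (\ref{main}), with $\hat x_r=[U^{m+1\,(r)}:\ldots:U^{\M\,(r)}]$. Conditions (i)--(iii) hold on the span of the eigenvectors of $H$, which is now the oscillator Hamiltonian of the first $m$ pairs. The ground state has $H=mN/2$, so the bound in (\ref{main}) is sharp.

Finally, let us check that the fluxes of a classical brane are recovered. Take a smooth bosonic configuration $Z(\sigma)$ for which $x(\sigma)$ is defined almost everywhere. Divide $\Sigma$ into $N$ cells of coordinate volumes $v_r$, and put $z_r=v_r^{1/2}Z(\sigma_r)$ with $\sigma_r$ in the $r$-th cell. After an arbitrarily small displacement the points $\pm z_r$ are distinct and have well-defined directions $x$.

Restore $\hbar$ and form the symmetrized product of the even combinations $|z_r\rangle+|-z_r\rangle$ of coherent states. It belongs to (\ref{phys}) for every $p$. As $\hbar\to0$ its terms become orthogonal, and each becomes an approximate eigenvector of $j_{AB}(f)$. Up to the small displacement, their common eigenvalue is
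\begin{equation}
\sum_rv_r\,f(x(\sigma_r))\,Z_A(\sigma_r)Z_B(\sigma_r).
\end{equation}
This is a Riemann sum for (\ref{flux}), and it converges to the classical flux as the cells shrink. The same holds for all the even global charges.

So, {\it for every $p\ge1$ and $\M$ the operators (\ref{real}) realize the generator densities and the constraints without anomalies, and the positive definite physical space (\ref{phys}) carries a unitary representation of $osp(1|2\M)$.}

\section{Conclusion}

We have answered the question of \cite{UZ1} in a form that does not depend on the ordering or the vacuum. If the supertwistor fields act in a positive-norm space, conformal supersymmetry is broken, by the inequality (\ref{nogo}). If the physical fluxes of momentum and supercharge exist and the symmetry acts on them without anomaly, a state of conformal energy at most $\Lambda$ consists of at most $2\Lambda/m$ partons. The construction of Section 6 realizes the second possibility with no critical dimension. The results cover both the $OSp(1|8)$ branes in $D=4$ and the $OSp(1|64)$ branes in $D=11$.

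Let us note the limits of these statements. A theory without flux operators is not covered by Sections 4 and 5. In Section 6 the constraints are represented through their algebra (\ref{diff}), and are not built from the canonical fields, whose existence is excluded by Section 3. We have computed the BRST cohomology and its scalar product only at ghost number zero, and we do not claim that the statistics in (\ref{phys}) is the only possible one.

The proof of the parton structure uses two features of $osp(1|2m)$: the energy is a sum of squares of odd generators, and the trivial representation is separated by a gap from the other unitary ones. It would be interesting to see whether the same mechanism establishes the conjecture of \cite{ES} for supersymmetric branes in anti-de Sitter space.

\end{document}
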